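\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\mathcal D}
\newcommand{\M}{\mathfrak M}
\newcommand{\one}{\mathbf 1}

\title{An elementary proof of the Bahadur--Rao expansion\\ for private likelihood-ratio tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolera and Favaro gave an expansion, up to order $o(1/n)$, for the error exponent of the likelihood-ratio (LR) test of goodness-of-fit in a frequency table released under $(\varepsilon,\delta)$-differential privacy. We give a short proof that treats tables of every dimension at once and makes all constants explicit. Stirling's formula reduces the type II error to a sum over integer points, and Euclid's algorithm turns that sum into a Riemann sum. Neither an expansion of the maximum likelihood estimator nor a large deviation theorem is needed. The proof also shows that the statement needs one correction. It holds as printed precisely when the log-likelihood ratio of one observation is nonlattice. In the lattice case, which includes all two-cell tables, one of its constants must be replaced by a bounded oscillating sequence, which we determine. The term measuring the cost of privacy is the same in both cases.
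\end{abstract}

\section{Introduction}

A curator who publishes a frequency table can protect the respondents by adding noise to the counts. Differential privacy (DP) measures the protection so obtained \cite{DMNS,ROSS}, and the power of a test based on the released table measures how useful the table remains. Dolera and Favaro \cite{DF} studied this balance for $n$ individuals in $k\ge2$ cells, with truncated Laplace noise $L$. They considered the LR test of $H_0:p=p_0$ in the model that accounts for the noise, which they call the ``true'' model. Their main result \cite[Theorem 4]{DF} states that the power $\beta_n$ at a fixed level, against a fixed alternative $p_1$, satisfies
\begin{equation}\label{DF}
-\frac1n\log(1-\beta_n)=D+\frac{c_1}{\sqrt n}+\frac k4\,\frac{\log n}{n}+\frac{c_2}{n}-\frac{\log\M(z)}{n}+o\Big(\frac1n\Big).
\end{equation}
Here $D$ is the Kullback--Leibler divergence of $p_0$ from $p_1$, the vector $z$ is its gradient in $p_0$, the function $\M$ is the moment generating function of $L$, and $c_1,c_2$ do not depend on $n$. The proof in \cite{DF} treats $k=2$ and $k>2$ separately. It expands the likelihood, its maximizer and the LR to high order. It then uses the Cram\'er--Petrov series when $k=2$, and Fourier estimates together with the multivariate Laplace method when $k>2$.

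\subsection{Our contributions}

We replace that argument by three elementary steps.
\begin{enumerate}
\item The maximum of the likelihood is trapped between two quantities that agree by Stirling's formula. The maximizer is never computed.
\item One exponential tilt, through two exact identities, writes the type II error as a sum over the integer points of an approximate paraboloid.
\item Euclid's algorithm gives a cell of the integer lattice that is thin in the direction $z$. With this cell the sum is a Riemann sum, and dominated convergence gives its limit.
\end{enumerate}
The argument applies to every $k\ge2$, to every centred noise with finite support, and to every sequence of critical points with a positive limit.

It also shows that \eqref{DF} cannot hold with a constant $c_2$ in all cases. If the coordinates of $z$ are integer multiples of one number, as always happens for $k=2$, the coefficient of $1/n$ oscillates. We prove \eqref{DF} as printed in all other cases. In the lattice case we disprove it and prove the corrected expansion, with the same $o(1/n)$ precision.

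\subsection{Related literature}

The closest work is \cite{DF}, and we know of no other proof of \eqref{DF}. The form of the expansion and the role of $\M(z)$ are due to that paper. So is the idea of factoring the likelihood into a Multinomial part and a noise part, of which our formula \eqref{factor} is a version.

Without noise, the analysis of the LR test through Stirling's formula goes back to Hoeffding \cite{Hoe}; see also \cite{Efr,ET}. The value of $c_1$ in that setting appears in Harsha, Ravi and Koch \cite{HRK}, who also credit a presentation of Watanabe. Tilting to the most likely point of a rare event is the classical method of Cram\'er, developed for convex sets in \cite{Ney,Ilt}. Our identities \eqref{pyth1}--\eqref{pyth2} are instances of the Pythagorean identity for the divergence \cite{Csi}. The distinction between lattice and nonlattice cases is already present in Bahadur and Rao \cite{BR}. Finally, the link between the chi-squared approximation and the counting of lattice points, which underlies Proposition \ref{crit}, is due to Esseen \cite{Ess} and Yarnold \cite{Yar}; sharper rates for noiseless tables and a fixed critical point are in \cite{UZ}. No result from these papers is assumed in our proofs.

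\subsection{Organization of the paper}

Section \ref{model} describes the model, Section \ref{results} states the results, and Section \ref{disc} discusses them. Appendix \ref{appA} contains the whole proof of the expansion. Appendix \ref{appB} deals with the exact critical point and with the oscillation of the lattice term.

\section{Perturbed frequency tables and the ``true'' model}\label{model}

Put $d=k-1$ and $\Delta=\{x\in[0,1]^d:x_1+\dots+x_d\le1\}$. For $x\in\Delta$ write $x_k=1-x_1-\dots-x_d$, and let
\[
\KL(x\|r)=\sum_{i=1}^k x_i\log\frac{x_i}{r_i}.
\]
The first $d$ counts of the table form a Multinomial vector $A_n$ with parameter $(n,r)$, $r\in\Delta$. We denote its mass function on $\Z^d$ by $P_r$. The curator releases $B_n=A_n+L$, with $L$ independent of $A_n$. In \cite{DF} the coordinates of $L$ are i.i.d., with mass proportional to $e^{-\varepsilon|l|}$ on $\{-m,\dots,m\}$. We assume only that
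\[
L\text{ takes finitely many values in }\Z^d,\qquad \E L=0,
\]
and we set $\M(\zeta)=\E e^{\zeta\cdot L}$. This includes the truncated Gaussian mechanism and the noiseless case $L=0$.

From now on the null $p=p_0$ and the alternative $q=p_1$ are distinct interior points of $\Delta$. For a possible value $b$ of $B_n$, the ``true'' likelihood and the LR statistic are
\[
f_r(b)=\E P_r(b-L),\qquad \Lambda_n(b)=2\log\frac{\sup_{r\in\Delta}f_r(b)}{f_p(b)}.
\]
The test with critical point $t_n$ has power $\beta_n=\Pr_q[\Lambda_n(B_n)>t_n]$.

Let $K_d$ be the chi-squared distribution function with $d$ degrees of freedom, and let $F_n(t)=\Pr_p[\Lambda_n(B_n)\le t]$. A level $\alpha\in(0,1)$ gives two critical points,
\[
\lambda(\alpha)=K_d^{-1}(1-\alpha),\qquad \lambda_T(\alpha)=\min\{t:F_n(t)\ge1-\alpha\}.
\]
In \cite{DF} the power is defined through a solution of $F_n(t)=1-\alpha$, while the proofs use $\lambda(\alpha)$. When such a solution exists, it gives the same test as $\lambda_T(\alpha)$. We cover both critical points.

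\section{The power of the ``true'' LR test}\label{results}

\subsection{A ``private'' Bahadur--Rao theorem with explicit constants}

Put $\ell_i=\log(p_i/q_i)$ for $i\le k$, and
\[
D=\sum_{i=1}^kp_i\ell_i,\qquad V=\sum_{i=1}^kp_i(\ell_i-D)^2>0,\qquad \kappa=\sum_{i=1}^kp_i(\ell_i-D)^3.
\]
Then $D=\KL(p\|q)$, and $z=\nabla_p\KL(p\|q)=(\ell_i-\ell_k)_{i\le d}$ is nonzero. We call $z$ \emph{lattice}, with span $h>0$, if $\{z\cdot b:b\in\Z^d\}=h\Z$, and \emph{nonlattice} otherwise. In the lattice case we periodize the Gamma density of shape $k/2$:
\[
\gamma(u)=\frac{u^{k/2-1}e^{-u}}{\Gamma(k/2)}\,\one\{u>0\},\qquad W(\varphi)=h\sum_{j\in\Z}\gamma(\varphi+jh).
\]
The function $W$ has period $h$ and is bounded away from $0$ and $\infty$. It is continuous if $k\ge3$. If $k=2$, then $W(\varphi)=he^{-\varphi}/(1-e^{-h})$ for $0<\varphi\le h$.

\begin{theorem}\label{main}
Let $k\ge2$ and $t_n\to\lambda\in(0,\infty)$. Then
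\begin{equation}\label{expansion}
-\frac1n\log(1-\beta_n)=D-\sqrt{\frac{t_nV}{n}}+\frac k4\,\frac{\log n}{n}+\frac{c_2-\log\omega_n}{n}-\frac{\log\M(z)}{n}+o\Big(\frac1n\Big),
\end{equation}
where
\begin{equation}\label{c2}
c_2=\frac\lambda2+\frac{\kappa\lambda}{6V}+\frac12\log2\pi+\frac k4\log V-\frac{k-2}{4}\log\lambda
\end{equation}
and, with $\varphi_n=\sqrt{nt_nV}-n\,z\cdot p-\kappa\lambda/(6V)$,
\[
\omega_n=\begin{cases}
1&\text{if $z$ is nonlattice},\\
W(\varphi_n)&\text{if $z$ is lattice and $k\ge3$},\\
W(\varphi_n+o(1))&\text{if $k=2$}.
\end{cases}
\]
\end{theorem}

The proof is in Appendix \ref{appA}. The inner $o(1)$ for $k=2$ matters only near the jumps of $W$.

\subsection{The expansion at a fixed level of significance}

Theorem \ref{main} applies directly to $t_n=\lambda(\alpha)$. The next proposition is needed only to apply it to $t_n=\lambda_T(\alpha)$.

\begin{proposition}\label{crit}
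The difference $\lambda_T(\alpha)-\lambda(\alpha)$ is $o(n^{-1/2})$ if $k\ge3$, and $O(n^{-1/2})$ if $k=2$.
\end{proposition}

\begin{corollary}\label{cor}
Let $\lambda=\lambda(\alpha)$, and let the critical point be either $\lambda(\alpha)$ or $\lambda_T(\alpha)$.
\begin{itemize}
\item[i)] If $z$ is nonlattice, then \eqref{DF} holds with $c_1=-\sqrt{\lambda V}$ and with $c_2$ given by \eqref{c2}.
\item[ii)] If $z$ is lattice, then \eqref{DF} holds with the same $c_1$ and a bounded sequence in place of $c_2$. It does not hold for any choice of constants $c_1,c_2$.
\item[iii)] If $k\ge3$, the type II error of the private test, divided by that of the noiseless test, converges to $\M(z)$.
\end{itemize}
\end{corollary}

Both statements are proved in Appendix \ref{appB}.

\section{Discussion}\label{disc}

For $k\ge3$, almost every pair $(p,q)$ is nonlattice. The lattice case is nevertheless a natural one, since it occurs whenever $p_i/q_i$ takes only two values. All four examples in \cite[Figure 1]{DF} are of this kind. The correction leaves the main conclusion of that paper intact: by Corollary \ref{cor}, privacy multiplies the type II error asymptotically by $\M(z)$. For $k=2$ and $t_n=\lambda(\alpha)$, Theorem \ref{main} gives the same conclusion along any subsequence on which $\varphi_n$ stays away from $h\Z$.

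The assumption $\E L=0$ is a normalization. For a general finitely supported $L$, the proof applies to $L-\E L$ and to the points $b-\E L$, which form a translate of $\Z^d$. It gives \eqref{expansion} with $\E e^{z\cdot(L-\E L)}$ in place of $\M(z)$ and $\varphi_n-z\cdot\E L$ in place of $\varphi_n$. Up to the lattice term, this is the extension to general truncated convolutional mechanisms conjectured in \cite[Section 5]{DF}. We do not treat noise whose distribution changes with $n$.

\appendix

\section{Proof of the expansion}\label{appA}

\subsection{Preparatory steps}

For interior $x\in\Delta$, let $\Sigma(x)=\operatorname{diag}(x_1,\dots,x_d)-xx^\top$, so that $\det\Sigma(x)=x_1\cdots x_k$. For interior $r$, the function $x\mapsto\KL(x\|r)$ has Hessian $\Sigma(x)^{-1}$, which does not depend on $r$. Put
\[
\Sigma=\Sigma(p),\qquad Q(y)=y^\top\Sigma^{-1}y,\qquad g_n(x)=(2\pi n)^{-d/2}(x_1\cdots x_k)^{-1/2},
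\]
and note that $V=z^\top\Sigma z$. For every possible value $a$ of $A_n$ and every $r\in\Delta$,
\begin{equation}\label{types}
P_r(a)=P_{a/n}(a)\,e^{-n\KL(a/n\|r)}\le P_{a/n}(a).
\end{equation}
By Stirling's formula, $P_{a/n}(a)=g_n(a/n)(1+O(1/n))$, uniformly for $a/n$ near $p$.

The first lemma contains everything we need about the noise.

\begin{lemma}\label{noise}
\emph{i)} For every $t$ there is $C$ such that $\Lambda_n(b)\le t$ implies $|b-np|\le C\sqrt n$.

\emph{ii)} For every $C$, uniformly over $b\in\Z^d$ with $|b-np|\le C\sqrt n$, and with $x=b/n$,
\begin{align}
f_q(b)&=g_n(p)\,\M(z)\,e^{-n\KL(x\|q)}\,(1+o(1)),\label{fq}\\
f_p(b)&=g_n(x)\,e^{-n\KL(x\|p)}\,(1+O(1/n)),\label{fp}\\
\Lambda_n(b)&=2n\KL(x\|p)+O(1/n).\label{LR}
\end{align}
\end{lemma}

\begin{proof}
i) Let $\theta>0$ be the smallest mass of an atom of $L$. Choose an atom $l$ that maximizes $P_p(b-l)$, and put $a=b-l$. Then $0<f_p(b)\le P_p(a)$ and $f_{a/n}(b)\ge\theta P_{a/n}(a)$. By \eqref{types} and Pinsker's inequality,
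\[
\Lambda_n(b)\ge2\log\theta+2n\KL(a/n\|p)\ge2\log\theta+n|a/n-p|^2 .
\]
Since $b-a$ is bounded, i) follows.

ii) Let $l$ be any atom of $L$, and put $a=b-l$. Then $a/n=x+O(1/n)$, so $P_{a/n}(a)=g_n(x)(1+O(1/n))$. By Taylor's formula,
\[
n\KL(a/n\|r)=n\KL(x\|r)-l\cdot\nabla_x\KL(x\|r)+O(1/n).
\]
The error is uniform in the interior point $r$, because the Hessian does not involve $r$. Averaging \eqref{types} over $l$ gives
\begin{equation}\label{factor}
f_r(b)=g_n(x)\,e^{-n\KL(x\|r)}\,\M\big(\nabla_x\KL(x\|r)\big)\,(1+O(1/n)).
\end{equation}
The choice $r=q$ gives \eqref{fq}. The choice $r=p$ gives \eqref{fp}, since the gradient is then $O(n^{-1/2})$ and $\M(\zeta)=1+O(|\zeta|^2)$. Finally,
\[
f_x(b)\le\sup_{r\in\Delta}f_r(b)\le\E P_{(b-L)/n}(b-L)
\]
by \eqref{types}. Both ends equal $g_n(x)(1+O(1/n))$, the left one by \eqref{factor} with $r=x$. Dividing by \eqref{fp} gives \eqref{LR}.
\end{proof}

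The \emph{cell} of a basis $e_1,\dots,e_d$ of $\Z^d$ is the set $\Pi=\{\sum_jy_je_j:0\le y_j<1\}$. It has volume one, and its integer translates partition $\R^d$.

\begin{lemma}\label{euclid}
Let $z\in\R^d$ be nonzero. If $z$ is lattice with span $h$, then $\Z^d$ has a basis with $z\cdot e_1=h$ and $z\cdot e_j=0$ for $j\ge2$. If $z$ is nonlattice, then for every $\eta>0$ there is a basis with $\sum_j|z\cdot e_j|<\eta$.
\end{lemma}

\begin{proof}
Start from any basis. Reorder it and change a sign so that $a=z\cdot e_1$ is the smallest nonzero number among the $|z\cdot e_j|$. Subtract integer multiples of $e_1$ from the other vectors so that $|z\cdot e_j|\le a/2$ for $j\ge2$. If all these numbers vanish, then $z$ is lattice with span $a$, and we stop. Otherwise we repeat, and $a$ is at least halved. If the process never stops, then $\sum_j|z\cdot e_j|\le da\to0$. In that case $z\cdot\Z^d$ has arbitrarily small positive elements, so $z$ is nonlattice.
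\end{proof}

\subsection{Proof of Theorem \ref{main}}

\paragraph{Step 1: tilting.}
For real $s$ define
\[
\psi(s)=\log\sum_{i=1}^kp_ie^{-s(\ell_i-D)}=\frac{Vs^2}{2}-\frac{\kappa s^3}{6}+O(s^4),\qquad r_i=p_ie^{-s(\ell_i-D)-\psi(s)}.
\]
Then
\[
z\cdot(r-p)=-\psi'(s),\qquad \KL(r\|p)=s\psi'(s)-\psi(s)=\frac{Vs^2}{2}-\frac{\kappa s^3}{3}+O(s^4).
\]
For large $n$, fix the small $s=s_n>0$ for which $2n\KL(r\|p)=t_n$. With $\sigma=\sqrt{t_n/(nV)}$, we have $s=\sigma+\kappa\sigma^2/(3V)+O(\sigma^3)$. Hence
\begin{equation}\label{psi}
n\psi'(s)=\sqrt{nt_nV}-\frac{\kappa\lambda}{6V}+o(1),\qquad -n\,z\cdot r=\varphi_n+o(1).
\end{equation}

For $x=b/n\in\Delta$, put
\[
u_b=z\cdot(b-nr),\qquad v_b=n\KL(x\|r)/s\ge0 .
\]
Since $\log(r_i/p_i)+s\ell_i$ does not depend on $i$, we have $\KL(x\|p)=\KL(x\|r)+\KL(r\|p)-s\,z\cdot(x-r)$. Also $\KL(x\|q)=\KL(x\|p)+D+z\cdot(x-p)$. These give the exact identities
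\begin{align}
n\KL(x\|p)&=t_n/2+s(v_b-u_b),\label{pyth1}\\
n\KL(x\|q)&=nD+t_n/2-n\psi'(s)+(1-s)u_b+sv_b.\label{pyth2}
\end{align}

Let $\mathcal A_n=\{b:\Lambda_n(b)\le t_n\}$ be the acceptance region. Since $|r-p|=O(n^{-1/2})$, Lemma \ref{noise} i) shows that $\mathcal A_n$ lies in a ball $U_n=\{b:|b-nr|\le C\sqrt n\}$. Lemma \ref{noise} ii) applies on this ball. By \eqref{LR} and \eqref{pyth1}, uniformly on $U_n$,
\begin{equation}\label{accept}
\Lambda_n(b)-t_n=2s\,(v_b-u_b+o(1)).
\end{equation}
By \eqref{fq} and \eqref{pyth2},
\begin{equation}\label{sum}
1-\beta_n=(1+o(1))\,\M(z)\,g_n(p)\,e^{-nD-t_n/2+n\psi'(s)}\sum_{b\in\mathcal A_n}e^{-(1-s)u_b-sv_b}.
\end{equation}

\paragraph{Step 2: the sum as an integral.}
Completing the unit vector $\Sigma^{1/2}z/\sqrt V$ to an orthonormal basis, we obtain a linear map $T:\R^d\to\R^{d-1}$ with
\[
Q(y)=(z\cdot y)^2/V+|Ty|^2 .
\]
For $d=1$ the space $\R^{0}$ is a single point of mass one. Put $R=\sqrt{2ns}$, which is of order $n^{1/4}$, and
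\[
\Phi(y)=\big(z\cdot(y-nr),\ T(y-nr)/R\big).
\]
This affine map multiplies volumes by $J=R^{1-d}\sqrt{V/\det\Sigma}$. Write $\Phi(b)=(u_b,w_b)$. Taylor's formula at $r$ gives, uniformly on $U_n$,
\begin{equation}\label{quad}
v_b=(1+o(1))\frac{Q(b-nr)}{R^2}=(1+o(1))\Big(\frac{u_b^2}{VR^2}+|w_b|^2\Big).
\end{equation}

We now choose cells $\Pi_n$ of diameter $o(R)$. In the lattice case we use the fixed cell of Lemma \ref{euclid}. In the nonlattice case we use the cells of that lemma with $\eta\to0$, changing the cell slowly enough as $n$ grows. For $(u,w)\in\R\times\R^{d-1}$, let $b=b_n(u,w)$ be the integer point with $(u,w)\in\Phi(b+\Pi_n)$. Then:
\begin{itemize}
\item $w_b-w\to0$ uniformly;
\item in the nonlattice case, $u_b-u\to0$ uniformly;
\item in the lattice case, $u_b$ is the largest element of $-n\,z\cdot r+h\Z$ not exceeding $u$.
\end{itemize}
Define the step function
\[
G_n(u,w)=e^{-(1-s)u_b-sv_b}\quad\text{if }b=b_n(u,w)\in\mathcal A_n,
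\]
and $G_n(u,w)=0$ otherwise. Each set $\Phi(b+\Pi_n)$ has volume $J$, so the sum in \eqref{sum} equals $J^{-1}\int G_n$. Since $g_n(p)/J=(2\pi nV)^{-1/2}(s/\pi)^{(d-1)/2}$, we obtain
\[
1-\beta_n=(1+o(1))\,\M(z)\,\frac{s^{(k-2)/2}}{\sqrt{2\pi nV}}\,e^{-nD-t_n/2+n\psi'(s)}\,\Omega_n,
\qquad \Omega_n=\pi^{-(d-1)/2}\int G_n .
\]
By \eqref{psi} and $s\sim\sqrt{\lambda/(nV)}$, this is \eqref{expansion} with $\Omega_n$ in place of $\omega_n$. It remains to show that $\Omega_n=\omega_n+o(1)$.

\paragraph{Step 3: dominated convergence.}
For large $n$ and $b\in\mathcal A_n$, \eqref{accept} and \eqref{quad} give $|w_b|^2/2\le v_b\le u_b+1$. Since $s\le1/2$ and $(u_b,w_b)-(u,w)$ is uniformly bounded, there is a constant $C'$ with
\[
0\le G_n(u,w)\le C'e^{-u/2}\,\one\{|w|^2\le4u+C'\}.
\]
The right-hand side is integrable.

In the nonlattice case put $\bar u=u$. In the lattice case, pass to any subsequence along which $\varphi_n\to\varphi$ modulo $h$, and let $\bar u$ be the largest element of $\varphi+h\Z$ not exceeding $u$. By \eqref{psi}, in both cases $(u_b,w_b)\to(\bar u,w)$ for almost every $(u,w)$. At such a point $|b-nr|=O(R)$, so $b\in U_n$ eventually, and $v_b\to|w|^2$ by \eqref{quad}. Therefore, by \eqref{accept},
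\[
G_n(u,w)\longrightarrow e^{-\bar u}\,\one\{|w|^2<\bar u\}\qquad\text{provided that }|w|^2\ne\bar u .
\]
The set $\{|w|^2=\bar u\}$ is null, unless $d=1$ and $\varphi\in h\Z$. For $\bar u>0$, the ball $\{|w|^2<\bar u\}$ has volume $\pi^{(d-1)/2}\bar u^{k/2-1}/\Gamma(k/2)$. Outside the exceptional case, dominated convergence thus yields
\[
\Omega_n\longrightarrow\int_\R\gamma(\bar u)\,du=
\begin{cases}1&\text{if $z$ is nonlattice},\\ W(\varphi)&\text{if $z$ is lattice}.\end{cases}
\]

If $d=1$ and $\varphi\in h\Z$, the only undecided integer is the one with $u_b\to0$. Along a further subsequence it is always accepted or always rejected, and then $\Omega_n$ tends to $W(0+)$ or to $W(0)$, respectively.

So, in the lattice case, every subsequence has a further subsequence along which the distance from $(\varphi_n,\Omega_n)$ to the graph of $W$ tends to zero. Hence $\Omega_n=W(\varphi_n+o(1))+o(1)$. For $k\ge3$ the function $W$ is uniformly continuous, and the inner $o(1)$ can be dropped. \qed

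\section{Proofs for a fixed level of significance}\label{appB}

\subsection{Proof of Proposition \ref{crit}}

Put $\lambda=\lambda(\alpha)$ and $\tau=n^{-1/2}$. For $\xi\in\R^d$, with $\xi_k=-\xi_1-\dots-\xi_d$, define
\[
H_\tau(\xi)=2\tau^{-2}\KL(p+\tau\xi\|p),\qquad
\rho_\tau(\xi)=(2\pi)^{-d/2}e^{-H_\tau(\xi)/2}\prod_{i=1}^k(p_i+\tau\xi_i)^{-1/2}.
\]
On any fixed ball, these functions extend smoothly to all real $\tau$ near $0$, with $H_0=Q$. For a smooth function $\chi\ge0$, let
\[
I_\chi(\tau,t)=\int_{\{H_\tau\le t\}}\chi\rho_\tau,\qquad
N_\chi(t)=\tau^d\sum_{\substack{\xi\in\tau(\Z^d-np)\\ H_\tau(\xi)\le t}}\chi(\xi)\rho_\tau(\xi).
\]
By Lemma \ref{noise}, there is $C$ such that, for large $n$ and $t$ near $\lambda$,
\begin{equation}\label{sandwich}
N_1(t-C\tau^2)-C\tau^2\le F_n(t)\le N_1(t+C\tau^2)+C\tau^2 .
\end{equation}

The sets $\{H_\tau\le t\}$ are convex and uniformly bounded. Polar coordinates and the implicit function theorem show that $I_\chi$ is smooth near $(0,\lambda)$. Moreover $\partial_tI_\chi(0,\lambda)=\mu(\chi)$, where $\mu$ is the measure on the ellipsoid $\mathcal S=\{Q=\lambda\}$ with surface density $\rho_0/|\nabla Q|$. The substitution $\xi\mapsto-\xi$ shows that $I_1$ is even in $\tau$. Hence
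\begin{equation}\label{even}
I_1(\tau,t)=K_d(t)+O(\tau^2).
\end{equation}

Let $t=t_n\to\lambda$. Take a cell $\Pi$, translated so that its centre is the origin, and a number $a$ such that $|\nabla Q(\zeta)\cdot y|<a$ for all $y\in\overline\Pi$ and $\zeta\in\mathcal S\cap\operatorname{supp}\chi$. We claim that
\begin{equation}\label{local}
|N_\chi(t)-I_\chi(\tau,t)|\le2a\tau\,\mu(\chi)+o(\tau).
\end{equation}
Let $E$ be the union of the sets $\xi+\tau\Pi$ over the points $\xi$ counted in $N_\chi(t)$. By Taylor's formula and the symmetry of $\Pi$, we have $N_\chi(t)=\int_E\chi\rho_\tau+O(\tau^2)$. Suppose that $\zeta\in\operatorname{supp}\chi$ belongs to exactly one of $E$ and $\{H_\tau\le t\}$, and let $\xi$ be the centre of its cell. Then $t$ lies between $H_\tau(\xi)$ and $H_\tau(\zeta)$. By compactness, $\zeta$ is within $o(1)$ of $\mathcal S\cap\operatorname{supp}\chi$, and so $|H_\tau(\zeta)-t|<a\tau$ for large $n$. The left-hand side of \eqref{local} is therefore at most $I_\chi(\tau,t+a\tau)-I_\chi(\tau,t-a\tau)+O(\tau^2)$, which proves the claim.

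Let $a_0$ be a value of $a$ that is admissible for the unit cube on all of $\mathcal S$. Taking $\chi=1$ gives $|N_1-I_1|\le2a_0\mu(1)\tau+o(\tau)$. This is enough for $d=1$.

Now let $d\ge2$ and $\eta>0$. The vector $\nabla Q(\zeta)$ is lattice for only countably many $\zeta\in\mathcal S$, and these form a $\mu$-null set. By Lemma \ref{euclid}, every other point of $\mathcal S$ has a neighbourhood on which $a=\eta$ is admissible for some cell. Finitely many of these neighbourhoods cover a compact subset of $\mathcal S$ whose complement has $\mu$-measure less than $\eta$. Hence there is a finite smooth partition of unity $\chi_0+\chi_1+\cdots=1$ such that $\mu(\chi_0)<\eta$ and each other $\chi_j$ is supported in one of the neighbourhoods. Apply \eqref{local} to each $\chi_j$, using the unit cube for $\chi_0$. This gives
\[
|N_1-I_1|\le2\eta\,(a_0+\mu(1))\,\tau+o(\tau).
\]
Since $\eta$ is arbitrary, $N_1-I_1=o(\tau)$.

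By \eqref{sandwich} and \eqref{even}, $|F_n(t_n)-K_d(t_n)|$ is $o(\tau)$ if $d\ge2$, and at most $2a_0\mu(1)\tau+o(\tau)$ if $d=1$. Since $K_d'(\lambda)>0$, for large $n$ we have
\[
F_n(\lambda-c\tau)<1-\alpha<F_n(\lambda+c\tau),
\]
for every $c>0$ if $d\ge2$, and for a large enough $c$ if $d=1$. \qed

\subsection{Proof of Corollary \ref{cor}}

By Proposition \ref{crit}, $\sqrt{nt_nV}-\sqrt{n\lambda V}$ is $o(1)$ if $k\ge3$, and $O(1)$ if $k=2$. A nonlattice $z$ requires $k\ge3$, and in that range $\omega_n$ is independent of the noise up to $o(1)$. So Theorem \ref{main} gives i), iii) and the first sentence of ii). Suppose now that $z$ is lattice and that \eqref{DF} holds with constants $c_1,c_2$.

Let $k\ge3$. Comparison with \eqref{expansion} shows that $W(\varphi_n)$ converges. The continuous function $W$ is not constant, because
\[
\int_0^hW(\varphi)e^{2\pi i\varphi/h}\,d\varphi=h\,(1-2\pi i/h)^{-k/2}\ne0 .
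\]
For a contradiction, it suffices to show that every point of $\R/h\Z$ is a limit point of $\varphi_n$. The set of limit points is closed and nonempty, and it is invariant under translation by $-z\cdot p=\lim(\varphi_{n+1}-\varphi_n)$. This settles the case in which $z\cdot p/h$ is irrational. If $z\cdot p/h$ is rational, restrict $n$ to multiples of its denominator. Then $\varphi_n$ equals $\sqrt{n\lambda V}+\mathrm{const}+o(1)$ modulo $h$. This sequence tends to infinity with increments tending to zero, so again every point is a limit point.

Let $k=2$. Then $-\log W(\varphi)$ equals $\varphi$ plus a constant, modulo $h$. Hence \eqref{expansion} gives
\[
-\log(1-\beta_n)\equiv nD+\tfrac12\log n-nzp+\mathrm{const}+o(1)\pmod h .
\]
Comparison with \eqref{DF} shows that $nzp+c_1\sqrt n$ converges modulo $h$. Taking successive differences, we get $zp\in h\Z$. This is impossible, since $h=|z|$ and $0<p<1$. \qed

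\end{document}
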